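\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\pre}{pre}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}

\title{Ordered Bisimulations:\\ Linear-Time Minimization Beyond Wheeler Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cotumaccio (CONCUR 2026) proved that every Wheeler NFA has a unique minimal form under Wheeler bisimilarity, and that this form is computable in linear time. We remove the Wheeler hypothesis. We consider an arbitrary NFA with an arbitrary partial order on its states, and the bisimulations that respect this order. The minimal automaton is again unique. For $n$ states, $m$ edges and an order given by $p$ chains, we build it in $O((m+np)\log(p+1))$ time, where $m+np$ is the size of the input. The time is therefore linear for every total order and for every fixed number of chains. If distinct chains are incomparable, it drops to $O(m\log(p+1))$. This single bound contains both Cotumaccio's theorem ($p=1$) and the Paige--Tarjan bound for standard bisimulation ($p=n$). As an application, an NFA sorted into chains by a co-lex order has a canonical minimal form that is computable in $O(m)$ time, regardless of the number of chains. Every NFA can be sorted in this way.
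\end{abstract}

\section{Introduction}\label{sec:intro}

Bisimilarity gives nondeterministic automata a canonical form: among the NFAs bisimilar to a given one, the smallest is unique up to isomorphism~\cite{kozen}. For $n$ states and $m$ edges, it can be computed in $O(m\log n)$ time by partition refinement, following Hopcroft~\cite{hopcroft}, Paige and Tarjan~\cite{pt} and Valmari~\cite{valmari}. Groote, Martens and de Vink~\cite{gmv} showed that the logarithmic factor is unavoidable for partition refinement algorithms.

In data compression, automata often come with an order on their states, and a reduction is useful only if it respects that order. The main example is the class of \emph{Wheeler automata}~\cite{gms,adpp}, whose states are totally ordered in a way compatible with the edges. Alanko, Cotumaccio and Prezza~\cite{acp} minimized Wheeler DFAs in linear time. Cotumaccio~\cite{wb} extended this result to Wheeler NFAs by introducing \emph{Wheeler bisimulations}. He proved that each Wheeler bisimilarity class has a unique minimal element, that this element can be built in linear time, and that Wheeler bisimilarity can be decided in linear time. Later work has given fast algorithms for determinizing Wheeler NFAs~\cite{bille} and for obtaining the minimal Wheeler DFA from an ordinary DFA~\cite{bcpp}.

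All these results are confined to Wheeler languages, a proper subclass of the star-free languages~\cite{adpp}. The algorithm of~\cite{wb} depends on the Wheeler axioms: because equally labeled edges do not cross, each separation of two consecutive states has to be propagated to at most two other pairs. \emph{Co-lex orders}~\cite{cp,cdpp} extend Wheeler orders to all automata by allowing the order to be partial. For them, a Myhill--Nerode theorem is known in the deterministic case~\cite{cdpp}, but we know of no linear-time minimization algorithm, even for DFAs.

\subsection{Our Contribution}

We show that linear time requires neither compatibility between the order and the edges nor totality of the order. An \emph{ordered NFA} is an NFA with any partial order on its states. An \emph{ordered bisimulation} is a bisimulation that preserves down-sets in both directions (Definition~\ref{def:ob}).

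\begin{theorem}\label{thm:main}
Let $(\A,\le)$ be an ordered NFA with $n$ states and $m$ edges, given with a partition into $p$ chains.
\begin{enumerate}
\item The ordered NFAs that are order-bisimilar to $(\A,\le)$ have a minimal element $(\A_*,\le_*)$ that is unique up to isomorphism. It also has the fewest edges and the least width.
\item We can build $(\A_*,\le_*)$ in $O((m+np)\log(p+1))$ time, which is $O(m)$ for every fixed $p$. If states in distinct chains are incomparable, $O(m\log(p+1))$ time suffices.
\item Within the same bounds we can decide whether two ordered NFAs are order-bisimilar, where $n$, $m$ and $p$ are summed over the two automata.
\item On Wheeler NFAs, order-bisimilarity coincides with Wheeler bisimilarity, and $(\A_*,\le_*)$ is the minimal Wheeler NFA of~\cite{wb}.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{wb} is the case in which $p=1$ and the Wheeler axioms hold. At the other extreme, if $\le$ is equality, then $p=n$, every bisimulation is ordered, and we recover the $O(m\log n)$ bound for standard bisimulation.

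For co-lex orders, the index of~\cite{cdpp} is built on a fixed sequence of chains, so the natural reduction keeps these chains apart. We call an NFA with such a sequence of $k$ chains \emph{$k$-sorted} (Definition~\ref{def:sorted}). In this setting the number of chains does not affect the running time.

\begin{corollary}\label{cor:colex}
Every $k$-sorted NFA has a unique minimal $k$-sorted NFA related to it by a sorted bisimulation, up to isomorphism. This automaton can be built in $O(m)$ time, independently of $k$, and sorted bisimilarity can be decided in linear time. For a DFA, the result is the smallest $k$-sorted DFA with the same language and the same set of strings reaching each chain.
\end{corollary}

The last automaton is the one given by the Myhill--Nerode theorem of~\cite{cdpp}.

Uniqueness follows by treating the order as one more transition relation, a standard device in modal logic~\cite{brv}. The main work lies in the running time. From~\cite{acp,wb} we take the idea of recording where consecutive states differ, and from~\cite{hopcroft,pt} the use of two nested partitions and of the smaller part of a split. Our algorithm moves whole intervals of states and measures a part by the number of chains it meets, which replaces $\log n$ by $\log p$. It cannot afford to scan the edges entering that part. Instead, it watches $O(m)$ pairs of edge targets and acts only when a pair becomes separated.

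Sections~\ref{sec:prelim} and~\ref{sec:wheeler} fix notation and recall Wheeler and co-lex orders. Section~\ref{sec:ob} defines ordered bisimulations, Section~\ref{sec:min} treats minimality, and Section~\ref{sec:alg} gives the algorithms. Section~\ref{sec:concl} lists open questions. The proofs of three data structure lemmas are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orders}

Let $\le$ be a partial order on a finite set $Q$. For $Y\subseteq Q$, let $\up Y=\{u : y\le u\text{ for some }y\in Y\}$, and define $\down Y$ symmetrically. A \emph{down-set} is a set $Y$ with $\down Y=Y$. A \emph{chain} is a totally ordered subset. The \emph{width} is the largest size of an antichain; by Dilworth's theorem, it is also the least number of chains that partition $Q$. In a total order, the \emph{convex} sets are the intervals. For a relation $R$, we write $R(Y)$ for the image of $Y$.

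\subsection{Automata}

An NFA is a tuple $\A=(Q,E,s,F)$ with $E\subseteq Q\times Q\times\Sigma$. We write $n=|Q|$ and $m=|E|\ge1$. As in~\cite{wb}, all states are reachable and co-reachable, so $n\le m+1$, and DFAs may be partial. We denote by $\pre_a(Y)$ the set of states with an $a$-edge into $Y$.

A \emph{bisimulation} from $\A$ to $\A'$ is a relation $R\subseteq Q\times Q'$ such that $s\,R\,s'$, related states agree on finality, and every edge leaving one of two related states is matched by an edge leaving the other, with the same label and a related target. An automaton is \emph{minimal} in a class if it has the fewest states. Isomorphisms of ordered NFAs must also be order isomorphisms.

\subsection{Model of Computation}

Our algorithms are deterministic and run on the word RAM. Logarithms are in base two. As in~\cite{valmari,wb}, we assume that the edge labels can be sorted in linear time. We may thus take the labels to be integers in $[1,m]$, and sort the edges by source, label and target.

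An order is given by a partition into chains $C_1,\dots,C_p$, each listed in increasing order, and by an $n\times p$ table. Its entry $\tau_j(u)$ is the first $v\in C_j$ with $u\le v$, or $\infty$ if there is none. If states can be compared in constant time, the table is computable in $O(np)$ time by merging each pair of chains. We number the states chain after chain. The chains are \emph{parallel} if states in distinct chains are incomparable, and in that case the table is omitted.

\section{Wheeler Automata and Co-lex Orders}\label{sec:wheeler}

Fix a total order $\preceq$ on $\Sigma$. A \emph{co-lex order}~\cite{cdpp} on an NFA is a partial order $\sqsubseteq$ on its states with the following properties.
\begin{itemize}
\item (Axiom 1) No state is strictly below $s$.
\item (Axiom 2) If $(u,v,a),(u',v',b)\in E$ and $v\sqsubset v'$, then $a\preceq b$.
\item (Axiom 3) If $(u,v,a),(u',v',a)\in E$ and $v\sqsubset v'$, then $u\sqsubseteq u'$.
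\end{itemize}
Every NFA has a co-lex order, for instance equality. In a DFA, $u\sqsubset v$ implies that every string reaching $u$ is co-lexicographically smaller than every string reaching $v$. This follows from the axioms by induction on the length of the strings~\cite{cdpp}.

A \emph{Wheeler NFA} is an NFA with a total co-lex order. A \emph{Wheeler bisimulation}~\cite{wb} is a bisimulation $R$ between Wheeler NFAs such that $R$ and $R^{-1}$ map convex sets to convex sets.

\begin{definition}\label{def:sorted}
A \emph{$k$-sorted NFA} is an NFA with a sequence $Q_1,\dots,Q_k$ of totally ordered sets that partition $Q$ and are chains of a common co-lex order. A \emph{sorted bisimulation} between $k$-sorted NFAs is a bisimulation $R$ such that, for each $i$, $R$ maps down-sets of $Q_i$ to down-sets of $Q'_i$, and $R^{-1}$ maps down-sets of $Q'_i$ to down-sets of $Q_i$.
\end{definition}

Only the chains are part of the data; the co-lex order itself need not be given.

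\section{Ordered Bisimulations}\label{sec:ob}

\begin{definition}\label{def:ob}
An \emph{ordered bisimulation} between ordered NFAs $(\A,\le)$ and $(\A',\le')$ is a bisimulation $R$ such that $R$ and $R^{-1}$ map down-sets to down-sets. If one exists, the two automata are \emph{order-bisimilar}.
\end{definition}

Let $\widehat\A$ be obtained from $\A$ by adding an edge $(u,v,\#)$ whenever $v\le u$, where $\#$ is a new letter.

\begin{lemma}\label{lem:modal}
The ordered bisimulations from $(\A,\le)$ to $(\A',\le')$ are exactly the bisimulations from $\widehat\A$ to $\widehat{\A'}$.
\end{lemma}

\begin{proof}
The relation $R$ preserves down-sets if and only if $u\,R\,u'$ and $v'\le' u'$ imply $v'\in R(\down\{u\})$. This says that every $\#$-edge leaving $u'$ is matched from $u$. The same holds for $R^{-1}$.
\end{proof}

Let $\equiv$ be standard bisimilarity on the states of $\widehat\A$. Since $\pre_\#(Y)=\up Y$, its classes form the coarsest partition such that
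\begin{equation}\label{eq:stable}
F,\quad \pre_a(K)\quad\text{and}\quad \up K\quad\text{are unions of classes, for every class $K$ and every $a\in\Sigma$.}
\end{equation}
A set of states is \emph{saturated} if it is a union of $\equiv$-classes. The set $F$ is saturated, and saturated sets are closed under Boolean operations, $\pre_a$ and $\up$. A partition into saturated sets that satisfies~\eqref{eq:stable} is the partition into $\equiv$-classes.

Lemma~\ref{lem:modal} does not yield a fast algorithm, because $\widehat\A$ has $\Omega(n^2)$ edges already for a total order.

\section{Minimality}\label{sec:min}

Let $\A_*$ be the quotient of $\A$ by $\equiv$. For classes $K$ and $S$, write $K\le_*S$ if $S$ meets $\up K$. By~\eqref{eq:stable}, this is equivalent to $S\subseteq\up K$.

\begin{theorem}\label{thm:unique}
The pair $(\A_*,\le_*)$ is an ordered NFA that is order-bisimilar to $(\A,\le)$. Among all such automata, it minimizes the number of states, the number of edges and the width. Every minimal one is isomorphic to it.
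\end{theorem}

\begin{proof}
The relation $\le_*$ is reflexive and transitive. Suppose that $K\le_*S\le_*K$, and take a minimal element $u$ of $K\cup S$, say $u\in S$. Some $v\in K$ satisfies $v\le u$, so $v=u$ and $K=S$. Thus $\le_*$ is a partial order. The automaton $\widehat{\A_*}$ is the standard quotient of $\widehat\A$, so the quotient map is an ordered bisimulation. It is also monotone.

Let $(\A',\le')$ be order-bisimilar to $(\A,\le)$, and consider bisimilarity on the disjoint union of $\widehat\A$ and $\widehat{\A'}$. It restricts to bisimilarity on each part and relates $s$ to $s'$. By reachability, every class meets both parts. Hence the two ordered NFAs have isomorphic quotients. We obtain a monotone map from $\A'$ to $\A_*$ that is surjective on states and on edges, and such a map cannot increase the width. If $\A'$ has as many states as $\A_*$, all its classes are singletons, so it is isomorphic to its quotient.
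\end{proof}

\begin{lemma}\label{lem:total}
If $\le$ is total, then so is $\le_*$, and $\equiv$ is the coarsest equivalence with convex classes that is a bisimulation on $\A$. Two Wheeler NFAs are order-bisimilar if and only if they are Wheeler bisimilar.
\end{lemma}

\begin{proof}
The quotient map is monotone and surjective, so $\le_*$ is total and the classes are convex. Conversely, every equivalence with convex classes preserves down-sets.

In a Wheeler NFA, the nonempty down-sets are the convex sets that contain $s$. Every Wheeler bisimulation is therefore an ordered bisimulation. Conversely, two order-bisimilar Wheeler NFAs have monotone quotient maps onto a common quotient. Relate two states if they have the same image. This is a Wheeler bisimulation, because monotone surjections between total orders preserve convexity under images and preimages.
\end{proof}

Sorted NFAs reduce to total orders. Given a $k$-sorted NFA $\A$, let $\A^\circ$ be the ordered NFA obtained by concatenating $Q_1,\dots,Q_k$ into one total order and adding a loop with a new letter $c_i$ at every state of $Q_i$. This order need not satisfy the Wheeler axioms.

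\begin{lemma}\label{lem:sorted}
Let $\A$ and $\A'$ be $k$-sorted NFAs.
\begin{enumerate}
\item The sorted bisimulations from $\A$ to $\A'$ are the ordered bisimulations from $\A^\circ$ to $(\A')^\circ$.
\item The quotient of $\A^\circ$ equals $\mathcal B^\circ$ for a $k$-sorted NFA $\mathcal B$, which is a DFA if $\A$ is.
\item If $\A$ and $\A'$ are DFAs, a sorted bisimulation exists if and only if they have the same language and, for each $i$, the same strings reach $Q_i$ and $Q'_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both kinds of bisimulation relate $Q_i$ only to $Q'_i$. By reachability every state is related to some state, so $R(Q_i)=Q'_i$ and $R^{-1}(Q'_i)=Q_i$. For such a relation, preserving the down-sets of the concatenation is the same as preserving those of each chain.

(2) Every class is an interval of some $Q_i$. Let $\sqsubseteq$ be a co-lex order as in Definition~\ref{def:sorted}. For classes $U,V$, put $U\sqsubset V$ if $u\sqsubset v$ for all $u\in U$ and $v\in V$. This is a strict partial order, and the classes inside each $Q_i$ form a chain. Axioms 1 and 2 are inherited. For Axiom 3, take quotient edges $(U,V,a)$ and $(U',V',a)$ with $V\sqsubset V'$. By~\eqref{eq:stable}, \emph{every} $u\in U$ has an $a$-edge into $V$, and every $u'\in U'$ has one into $V'$. Hence $u\sqsubseteq u'$ for all such $u,u'$, so $U=U'$ or $U\sqsubset U'$. Finally, bisimulation quotients preserve determinism.

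(3) A bisimulation between DFAs relates the two states reached by any given string, which proves necessity. For sufficiency, relate $u$ to $u'$ if some string $\alpha$ reaches both. This is a bisimulation that relates $Q_i$ only to $Q'_i$. Let $v$ precede $u$ in $Q_i$, and let $\beta$ reach $v$. Then $\beta$ is co-lexicographically smaller than $\alpha$. The state of $Q'_i$ reached by $\beta$ is related to $v$ and cannot come after $u'$. The symmetric argument completes the proof.
\end{proof}

\section{Algorithms}\label{sec:alg}

It remains to compute $\equiv$. We first give a short algorithm for total orders, which already removes the Wheeler axioms. We then treat partial orders.

\subsection{Total Orders}

\begin{lemma}\label{lem:stab}
Suppose that we are given $M$ intervals of $[1,n]$, and that points of $[1,n]$ are then marked one at a time. In $O(n+M)$ total time, we can report each interval when it first contains a marked point.
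\end{lemma}

The proof is in the appendix.

\begin{theorem}\label{thm:total}
If $\le$ is total, then $\equiv$ can be computed in $O(m)$ time.
\end{theorem}

\begin{proof}
Let the states be $1,\dots,n$, and let \emph{gap $i$} lie between $i$ and $i+1$. A set $\Gamma$ of gaps defines an equivalence with convex classes: $x\sim_\Gamma y$ if no gap of $\Gamma$ lies between $x$ and $y$. We impose two kinds of rules.
\begin{enumerate}
\item If $i$ and $i+1$ differ in finality or in their sets of outgoing labels, then $i\in\Gamma$.
\item For every other $i$, let $\{u,v\}=\{i,i+1\}$ and $(u,x,a)\in E$. Let $y^-$ be the largest $a$-successor of $v$ that is at most $x$, and $y^+$ the smallest that is at least $x$. If one of them does not exist, set it equal to the other. If $x\not\sim_\Gamma y^-$ and $x\not\sim_\Gamma y^+$, then $i\in\Gamma$.
\end{enumerate}
By convexity, $v$ has an $a$-successor equivalent to $x$ if and only if $y^-$ or $y^+$ is equivalent to $x$. So $\Gamma$ is closed under the rules exactly when consecutive equivalent states agree on finality and match each other's edges. By transitivity, this holds exactly when $\sim_\Gamma$ is a bisimulation. The rules are monotone in $\Gamma$, and by Lemma~\ref{lem:total} the least closed set defines $\equiv$.

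There are at most $2m$ rules of the second kind, and we build them by merging the sorted edge lists of consecutive states. Each has two premises, and each premise says that a fixed interval contains a gap of $\Gamma$. Put the gaps given by the first rule in a queue. Mark queued gaps using Lemma~\ref{lem:stab}. When both premises of a rule have been reported, enqueue its conclusion unless it was enqueued before. This computes the least closed set in $O(m)$ time.
\end{proof}

\subsection{Splitting Sets That Meet Several Chains}

For a set $Y$, let $g(Y)$ be the number of chains that it meets. Its first element in each of these chains is a \emph{leader}. The set is \emph{tidy} if it meets every chain in an interval, and these nonempty intervals are its \emph{blocks}. When $Y$ is split into nonempty parts $Y_1,Y_2$ with $g(Y_1)\le g(Y_2)$, we call $Y_1$ the \emph{narrow part} and $r=g(Y_1)$ the \emph{cost} of the split.

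The next lemma bounds the total cost. Its logarithmic factor is at least one, and is needed only for Lemma~\ref{lem:cones}.

\begin{lemma}\label{lem:charge}
Let $W$ be a finite set divided into at most $p$ chains, with weights $\omega\ge0$. Starting from $\{W\}$, repeatedly split a set in two. Give $W$ the capacity $G(W)=p$. In a split of $Y$ of cost $r$, give the narrow part capacity $r$ and the other part capacity $G(Y)$. Then
\[
\sum_{\text{splits}} r\,\log\frac{2G(Y)}{r}\,\min_{y\in Y}\omega(y)=O\Bigl(\log(p+1)\sum_{y\in W}\omega(y)\Bigr).
\]
\end{lemma}

\begin{proof}
We always have $g(Y)\le G(Y)\le p$, and a leader remains a leader. A split creates $c=g(Y_1)+g(Y_2)-g(Y)$ new leaders. If $c\ge r/2$, charge $2\omega(y)\log(2p)$ to each new leader $y$. An element is charged in this way at most once.

Otherwise $2r\le g(Y)+c<G(Y)+r/2$, so $G(Y)/r>3/2$. Charge each of the $r$ leaders $y$ of the narrow part $\omega(y)\log(2G(Y)/r)\le3\omega(y)\log(G(Y)/r)$. The capacity of the set containing $y$ never increases, and here it drops from $G(Y)$ to $r$. These charges therefore sum to at most $3\omega(y)\log p$.
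\end{proof}

We represent $\up Y$ by the vector of its first states in the $p$ chains.

\begin{lemma}\label{lem:cones}
Suppose that the partition $\{Q\}$ is refined by binary splits, each described by the leaders of its two parts. We can maintain $\up Y$ for all sets $Y$ of the partition in $O(np\log(p+1))$ total time.
\end{lemma}

\begin{proof}
The vector of $\up Y$ is the coordinatewise minimum of the vectors $(\tau_j(y))_j$ over the leaders $y$ of $Y$. Store these at the leaves of a balanced binary tree with $G(Y)$ leaves. Unused leaves hold $(\infty,\dots,\infty)$, and inner nodes hold the minimum of their children. In a split of cost $r$, build a new tree for the narrow part in $O(pr)$ time. The other part inherits the old tree, in which at most $r$ leaves change. These have $O(r\log(2G(Y)/r))$ ancestors, each recomputed in $O(p)$ time. Apply Lemma~\ref{lem:charge} with unit weights.
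\end{proof}

We need two more data structures, both treated in the appendix. The first is well known~\cite{gt}.

\begin{lemma}\label{lem:find}
A partition of $[1,N]$ into intervals can be maintained under cutting an interval and finding the interval that contains a given point, in $O(N)$ total time plus $O(1)$ per operation.
\end{lemma}

\begin{lemma}\label{lem:watch}
Let the positions $[1,N]$ be divided into $p$ consecutive chains. We can maintain a partition into tidy classes, initially a single class, together with a set of disjoint \emph{watched pairs} of positions, each inside one class, under these operations:
\begin{itemize}
\item insert or delete a watched pair, or find the class of a position;
\item split a class into two tidy classes, given the blocks of one of them, and report and delete all watched pairs that become separated.
\end{itemize}
The total time is $O(N\log(p+1))$, plus $O(1)$ per operation and per given block.
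\end{lemma}

We also use \emph{lockstep search}, an idea familiar from~\cite{es}. Suppose that the items of a doubly linked list have two colors, and that we know all the places where the color changes, with the colors on both sides. Walk outwards from these places, listing one new item of each color in turn, until one color is exhausted. If the rarer color has $r\ge1$ items, there are at most $2r$ changes, so these items are found in $O(r)$ time.

\subsection{Stability with Respect to the Order}

The algorithm maintains a partition $\PP$ of $Q$ into tidy saturated classes, initially $\{Q\}$. Each class stores its blocks in a doubly linked list, in any order. Lemma~\ref{lem:find} gives the block, and hence the class, of any state. Concatenating the blocks lists the states of the class, and consecutive states in this list are \emph{neighbors}.

A split is performed by moving the blocks of the narrow part to a new list. If a block is cut, its remainder stays in place. A split of cost $r$ thus takes $O(r)$ time, and destroys and creates $O(r)$ pairs of neighbors. There are at most $n-1$ splits.

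The partition is \emph{order-stable} if $\up K$ is a union of classes for each class $K$. A \emph{boundary} of a set $\Phi$ is a pair of neighbors of which exactly one is in $\Phi$, together with an indication of which one.

\begin{lemma}\label{lem:refine}
There is a procedure $\Refine(\Phi)$ which, given the boundaries of a saturated set $\Phi$, splits classes until $\Phi$ is a union of classes and $\PP$ is order-stable. All classes stay tidy and saturated. Any sequence of calls starting from $\{Q\}$ takes $O(np\log(p+1))$ time, plus $O(1)$ per call and per given boundary. For parallel chains, the first term is $O(n\log(p+1))$.
\end{lemma}

\begin{proof}
The boundaries inside a block divide it into \emph{segments}, which lie alternately inside and outside $\Phi$. We keep the segments in a second copy of the structure of Lemma~\ref{lem:find}, which also receives every cut made in $\PP$. Between calls, segments and blocks coincide.

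\medskip\noindent\emph{General orders.}
Every split will divide a class $T$ into $T\setminus\up Y$ and $T\cap\up Y$, for a saturated set $Y$. Both parts are tidy and saturated, and the split takes $O(p)$ time given $\up Y$. For the analysis, we arrange the classes in a sequence, replacing $T$ by these two parts in this order. Then $u\le v$ always implies that the class of $u$ is not later than the class of $v$.

At the start of a call, traverse each class that contains a boundary and record which of its segments lie in $\Phi$. This takes $O(1)$ time per boundary and $O(p)$ per class, and each such class is going to be split. Apply Lemma~\ref{lem:cones} to the partition formed by the nonempty sets $T\cap\Phi$ and $T\setminus\Phi$, for $T\in\PP$. This partition equals $\PP$ between calls, so it is only ever refined. Its leaders are read from the first two segments of each block. Hence $\up(T\cap\Phi)$, $\up(T\setminus\Phi)$ and $\up T$ are always available.

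Suppose that a class $T$ meets both $\Phi$ and its complement. A minimal state of $T$ belongs to only one of $\up(T\cap\Phi)$ and $\up(T\setminus\Phi)$, so the other set splits $T$ into nonempty parts. We perform this split, restore order-stability as follows, and repeat until no such $T$ remains.

We keep a stack of the classes $K$ for which $\up K$ is not yet known to be a union of classes, with later classes nearer the top. Initially it holds the two parts of $T$. Let $K$ be the top class. For each $j$, let $y_j$ be the first state of $\up K\setminus K$ in $C_j$, if there is one. For each class $S$ containing some $y_j$, scan its blocks until we find one that does not start at any $y_j$, or the list ends. These scans take $O(p)$ time in total.

If a block found in this way starts outside $\up K$, split its class $S$ by $\up K$ and push both parts. Since $S$ is later than $K$, the stack stays sorted. If no block found starts outside $\up K$, pop $K$.

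To justify the pop, we show by induction along the sequence that every class $S\ne K$ meeting $\up K$ is contained in $\up K$. This is clear if every block of $S$ starts at some $y_j$. Otherwise, $S$ has a state $u$ with $y_j<u$ and $y_j\notin S$, where $C_j$ is the chain of $u$. Indeed, if $S$ was scanned, take the first state of the block found; if not, take any state of $S\cap\up K$. The class $K'$ of this $y_j$ lies strictly between $K$ and $S$ in the sequence. By induction, $K'\subseteq\up K$. Since $K'$ is not on the stack and $S$ meets $\up K'$, we get $S\subseteq\up K'\subseteq\up K$.

Each iteration takes $O(p)$ time and either pops or splits a class. Over all calls there are $O(n)$ iterations. Together with Lemma~\ref{lem:cones}, this gives the bound.

\medskip\noindent\emph{Parallel chains.}
The \emph{predecessor} of a block is the preceding block in its chain. We maintain the following invariant between calls:
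\begin{quote}
$(*)$ For each class, either no block has a predecessor, or all its blocks have predecessors and these lie in one class.
\end{quote}
It implies that any two states of a class have the same classes below them, so $\PP$ is order-stable.

If $u\equiv v$, the quotient map sends the chains $\down\{u\}$ and $\down\{v\}$ monotonically onto the same chain. Let $S\in\PP$ contain $u$ and $v$. Since $S$ is saturated, the least states of $S$ in these two chains are equivalent. So are the greatest states outside $S$, which exist in both chains or in neither. Consequently, we may split $S$ by whether the first state of a block lies in a given saturated set, or by whether the state preceding the block does. The parts are saturated.

Consider a class $S$ with $k\ge1$ boundaries. First color each block by whether its first state is in $\Phi$. A color change can occur only next to a block that contains a state of a boundary. All changes are found in $O(k)$ time by inspecting the segments of these blocks. If there is a change, split $S$ by color using lockstep search.

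For each resulting class $S'$, split off the union $S''$ of all segments that are not first in their block, and repeat with $S''$ until it is empty. The set $S''$ is either $S'\cap\up(S'\cap\Phi)$ or $S'\cap\up(S'\setminus\Phi)$, so it is saturated. It is a narrow part, and each of its blocks uses up one boundary. These steps therefore take $O(k)$ time. Put on a worklist all the classes into which $S$ has now been divided, except one class of first segments with the most blocks. They have at most $k+r$ blocks in total, where $r$ is the cost of the split by color, or zero if there was none.

After all classes with boundaries have been treated, $\Phi$ is a union of classes. Moreover, the predecessors of each current class are all absent or all lie in one class of $\PP_0$, the partition at the start of the call. We restore $(*)$ by Hopcroft's method, treating blocks as indivisible. Remove a set $Y$ from the worklist. In each class, separate the blocks whose predecessor lies in $Y$ from the others, and add the narrow part of each resulting split to the worklist. This takes time proportional to the number of blocks of $Y$. When the worklist is empty, any two classes inside one class of $\PP_0$ are distinguished by a processed set, so $(*)$ holds.

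The time is linear in the number of boundaries and the total cost of the splits. By Lemma~\ref{lem:charge}, that cost is $O(n\log(p+1))$.
\end{proof}

\subsection{Stability with Respect to the Edges}

\begin{theorem}\label{thm:alg}
The relation $\equiv$ can be computed in $O((m+np)\log(p+1))$ time, and in $O(m\log(p+1))$ time if the chains are parallel.
\end{theorem}

\begin{proof}
The partition $\PP$ is changed only by $\Refine$. Every split of $\PP$ is recorded in a queue, by the blocks of its narrow part. We replay these splits in order on a second partition $\XX$, initially $\{Q\}$. Thus $\XX$ is always an earlier value of $\PP$, and its classes are tidy and saturated.

\medskip\noindent\emph{Bundles and links.}
For a state $u$, a letter $a$ and $X\in\XX$, the set of $a$-edges from $u$ into $X$, if nonempty, is a \emph{bundle} of \emph{type} $(a,X)$. Each state keeps a list of its bundles. Between replays we maintain this invariant:
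\begin{quote}
$(**)$ States in the same class of $\PP$ have the same sequence of bundle types.
\end{quote}
The edges of a bundle whose targets lie in one chain form a \emph{run}, which is an interval of the sorted edge array. A bundle is stored as a doubly linked list of runs, and Lemma~\ref{lem:find} gives the run and bundle of any edge. Concatenating the runs lists the edges of the bundle.

An \emph{inner link} joins two consecutive edges of a bundle. For each pair of neighbors and each of their types, an \emph{outer link} joins the first edges of their two bundles of that type. Every edge lies in at most four links, and linked edges have their targets in the same class of $\XX$.

Give each state one position, plus four positions for each incoming edge, and order the $N=n+4m$ positions by state. Then $\XX$ induces a partition of the positions into tidy classes, and links become disjoint pairs of positions. We watch them using Lemma~\ref{lem:watch}.

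\medskip\noindent\emph{Initialization.}
Call $\Refine(F)$, and then $\Refine(\pre_a(Q))$ for every letter $a$. The boundaries of each set are found by marking its states and inspecting their neighbors, in $O(m)$ time altogether. Then create the bundles, sorted by letter, and all links. Invariant $(**)$ holds.

\medskip\noindent\emph{Replaying a split.}
While the queue is nonempty, remove its oldest split, of $X$ into $X_1$ and $X_2$, and do the following. Bundles remain unchanged until Step 3.
\begin{enumerate}
\item Apply the split in Lemma~\ref{lem:watch}, obtaining the separated links. Mark a bundle as \emph{mixed} if one of its inner links is separated. These are exactly the bundles with targets in both $X_1$ and $X_2$. From this mark and the first target, we can tell in constant time whether a bundle has a target in $X_t$.

\item For $t\in\{1,2\}$, call an outer link \emph{$t$-bad} if exactly one of its two bundles has a target in $X_t$. By $(**)$, the $t$-bad links with letter $a$ correspond exactly to the boundaries of $\pre_a(X_t)$. Every bad link is separated or belongs to a mixed bundle, so Step 1 lets us collect them all into lists $L_{a,t}$. For each nonempty list in turn, call $\Refine(\pre_a(X_t))$ on its current contents. The set $\pre_a(X_t)$ is saturated because $X_t$ is.

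During these calls, delete the outer links of each destroyed pair of neighbors. Create those of each new pair by scanning the two bundle lists together. Update the lists $L_{a,t}$ accordingly, and watch a new link only if its two targets are in the same class of $\XX$.

\item No outer link is now bad. An outer link therefore joins either two mixed bundles, or two unmixed bundles with targets in the same class of $\XX$. Replace each mixed bundle by its $X_1$-part followed by its $X_2$-part. Replace each outer link between mixed bundles by two links between the corresponding parts.

To divide a mixed bundle, cut its runs at the separated inner links. Each run is cut at most once, because $X_1$ and $X_2$ are tidy. Find the part with fewer runs by lockstep search and move it to a new list. If it has $r$ runs, this takes $O(r)$ time and changes $O(r)$ inner links.
\end{enumerate}
After Step 3, invariant $(**)$ holds for the new $\XX$, and all links are watched again.

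\medskip\noindent\emph{Correctness.}
There are at most $n-1$ replays. When the queue is empty, $\XX=\PP$. By $(**)$, each $\pre_a(K)$ is then a union of classes. So are $F$ and each $\up K$, by Lemma~\ref{lem:refine}. Hence $\PP$ satisfies~\eqref{eq:stable}. Its classes are saturated, so they are the $\equiv$-classes.

\medskip\noindent\emph{Running time.}
We count link creations. Initially there are $O(m)$ links. All states of a class $S\in\PP$ have the same number of bundles, which is at most the least out-degree in $S$. A split of $S$ of cost $r$ therefore requires $O(r\min_{u\in S}(1+\deg u))$ work on outer links. Lemma~\ref{lem:charge}, with weights $1+\deg u$, bounds the total by $O(m\log(p+1))$.

For Step 3, fix a source and a letter. Group the corresponding edges by the chain of their target, and apply Lemma~\ref{lem:charge} with unit weights to the successive divisions of their bundles. Summing over sources and letters again gives $O(m\log(p+1))$.

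Thus $O(m\log(p+1))$ links are ever created. Each is reported at most once. Each is also passed to $\Refine$ at most once, because that call separates its two neighbors. Lemmas~\ref{lem:watch} and~\ref{lem:refine} now give the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Theorem~\ref{thm:unique}.

For Part 2, compute $\equiv$ by Theorem~\ref{thm:alg}, map each edge to its classes, and remove duplicates by radix sort. Assign each class to one of the chains that it meets. This partitions the quotient into at most $p$ chains, and its table is read from the vectors $\up K$ in $O(np)$ time. For parallel chains, $(*)$ shows that $\le_*$ is the ancestor order of the forest of predecessor classes, and we output that forest.

For Part 3, compute $\equiv$ on the disjoint union and test whether $s\equiv s'$. This is possible because the algorithm does not use the initial state.

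Part 4 follows from Lemma~\ref{lem:total} and from Lemma~\ref{lem:sorted}(2) with $k=1$, which shows that the quotient of a Wheeler NFA is Wheeler.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:colex}]
The automaton $\A^\circ$ is totally ordered and has $m+n$ edges. Apply Theorem~\ref{thm:main} to it, and use Lemma~\ref{lem:sorted}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Canonical minimization in linear time holds for every NFA whose states are ordered into a bounded number of chains, whether or not the order is compatible with the edges. In general, the time exceeds the input size by a factor $O(\log(p+1))$.

We have not removed this factor. Doing so for parallel chains would give a linear-time algorithm for standard bisimulation and for DFA minimization, which partition refinement cannot achieve~\cite{gmv}. Two narrower questions also remain. Our algorithms use word operations and table lookup, whereas that of~\cite{wb} needs only sorting and a queue; can linear time for all total orders be reached as simply? And can \emph{standard} bisimilarity be computed in linear time on Wheeler NFAs?

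\appendix

\section{Omitted Proofs from Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Cut $[1,n]$ into chunks of $b=\lceil\frac12\log(n+1)\rceil$ points. Each interval is the union of at most two \emph{short pieces}, each inside a chunk, and a range of whole chunks. As in the sparse table of~\cite{bf}, this range is the union of two ranges of $2^k$ chunks, for some $k$. It suffices to detect when each of these at most four pieces first contains a marked point.

There are $O((n/b)\log(n+1))=O(n)$ ranges whose length in chunks is a power of two. A range of $2^k$ chunks is one half of at most two ranges of $2^{k+1}$ chunks. When a range is first hit, report the intervals attached to it and pass the hit to those larger ranges. This takes $O(n+M)$ time overall.

Suppose that a chunk has $M'$ short pieces. Divide them into $\lceil M'/b\rceil$ batches of at most $b$ pieces. For each batch and each point of the chunk, store a $b$-bit mask of the pieces containing the point. One sweep computes these masks in $O(b)$ time per batch. Each batch also keeps a mask of its unreported pieces. When a point is first marked, intersect the two masks in each batch of its chunk, and list the resulting bits by table lookup. The chunk takes $O(b\lceil M'/b\rceil+M')=O(b+M')$ time in total.
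\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Store the left ends of the intervals in a bit vector, cut into chunks of $\lceil\frac12\log(N+1)\rceil$ bits that are searched by table lookup. Group each nonempty chunk with the empty chunks that follow it, and let every chunk point to a record holding the ends of its group. The left end preceding any point is then found in constant time. When a group is divided, redirect the pointers of the shorter piece. Each pointer changes $O(\log N)$ times, for a total of $O(N)$.
\end{proof}

For the last proof we use the following result of P\u{a}tra\c{s}cu and Thorup~\cite{fusion}. On a word RAM with $w$-bit words, a set of $w^{O(1)}$ integers can be maintained deterministically in linear space, with constant time per insertion, deletion, rank query and successor query.

\begin{proof}[Proof of Lemma~\ref{lem:watch}]
Each class stores its size and its list of blocks, and Lemma~\ref{lem:find} gives the class of a position. Each watched position points to its \emph{partner}. In a split, first update the lists in time proportional to the number of given blocks. Let $Y$ be the part with fewer \emph{positions}, let $Z$ be the other part, and put $\ell=|Y|$. Scanning $Y$ finds all separated pairs in $O(\ell)$ time, so our task is to avoid most long scans. The time spent reporting a pair is charged to its insertion.

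For every $T\ge1$, at most $N/T$ splits have $\ell\ge T$. Also, a position lies in $Y$ for at most $1+\log T$ splits with $\ell\le T$, because $\ell$ at least halves from one such split to the next. Therefore
\begin{equation}\label{eq:halving}
\sum_{\text{splits}}\min(\ell,T)=O(N\log(2T)).
\end{equation}

\medskip\noindent\emph{Case 1: $p\le(\log N)^{1/3}$.}
Cut the positions into \emph{large groups} of $B=p\lceil\log N\rceil$ consecutive positions, and separately into \emph{small groups} of $b=\lceil\sqrt{\log N}\rceil$. For each group, store the partners of its positions in the structure of~\cite{fusion}. For each small group, also store the offsets of its watched positions, sorted by partner. This list has $O(b\log b)=o(\log N)$ bits. Tables built in $O(N)$ time update it in constant time. They also return the mask of the offsets in a given range whose partners have ranks in a given range.

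Insertions and deletions thus take constant time. Given an interval $J$, we can list the pairs between $J$ and a whole large group by successor queries. We can list the pairs between $J$ and any subinterval of a small group by two rank queries and a lookup. Both take constant time plus constant time per listed pair.

If $\ell<p^2$, scan $Y$. By~\eqref{eq:halving}, these scans take $O(N\log(p+1))$ time. Otherwise, decompose $Y$ into at most $\ell/B$ whole large groups and $O(p+\min(\ell,pB)/b)$ subintervals of small groups. This is possible because $Y$ has at most $p$ blocks, each with fewer than $2B$ positions outside its whole large groups. Query each piece against each of the at most $p$ blocks of $Z$. Apart from reporting, the time is
\[
O\bigl(p\ell/B+p^2+(p/b)\min(\ell,pB)\bigr).
\]
The first term sums to $O(N)$ by~\eqref{eq:halving} with $T=N$. The second sums to $O(N)$ because at most $N/p^2$ splits have $\ell\ge p^2$. The third sums to $O(Np\log(pB)/b)=O(N)$ by~\eqref{eq:halving} and the bound on $p$.

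\medskip\noindent\emph{Case 2: $p>(\log N)^{1/3}$.}
Now $\log\log N=O(\log(p+1))$. Each class belongs to a \emph{frame}, which is a current or former class containing it. The first frame is $[1,N]$. A frame with $t$ positions lists them block after block, and cuts this list into $O(t^{1/4})$ groups of at most $\lceil t^{3/4}\rceil$ positions. For each pair of groups, it keeps a doubly linked list of the watched pairs between them. Every position records its group in its current frame. A frame is built in $O(t)$ time, and insertions and deletions take constant time.

Consider a split in a frame of size $t$. If $t<p^8$ or $\ell\le t^{7/8}$, scan $Y$ and make it a new frame, moving its pairs there. This takes $O(\ell)$ time. When a position changes frame, the size of its frame at least halves, and drops from $t$ to at most $t^{7/8}$ if $t\ge p^8$. Each position therefore changes frame $O(\log\log N+\log(p+1))=O(\log(p+1))$ times.

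Otherwise $p\le t^{1/8}$, and both parts have more than $t^{7/8}$ positions. Both stay in the frame. Call a group \emph{full} if it lies inside one block of $Y$ or $Z$. Scan the $O(pt^{3/4})$ positions of $Y\cup Z$ outside full groups. Then report the entire list of each pair of full groups with one group in $Y$ and the other in $Z$. This finds all separated pairs in $O(pt^{3/4}+t^{1/2})=O(t^{7/8})$ time, apart from reporting. A frame has at most $t^{1/8}$ splits of this kind. Together they take $O(t)$ time, which we charge to the construction of the frame.
\end{proof}

\end{document}
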